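# Expected Outputs of Random Fully Connected Neural Networks as Efficiently Computable Expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies how quickly one can compute, from the weights of a single random fully connected network of width $n$ and fixed depth, the average of its output over a random input. For polynomial non-linearities and inverse-polynomial $\varepsilon=O(1/n)$, Wu, Lecomte, Winer, Robinson, Hilton and Christiano reached root mean squared error $\varepsilon$ in time $O(n/\varepsilon^2)$, which is $n$ times faster than Monte Carlo. They left general non-linearities, including ReLU, open. We prove their bound for all measurable, polynomially bounded non-linearities. We also improve the Monte Carlo exponent $2$, which is new even for polynomials: our deterministic estimator runs in time $O(n^{5/2}/\varepsilon)$, and in time $O(n^{C_\delta}\varepsilon^{-2/3-\delta})$ for each $\delta>0$. It comes from an expansion of the expected output in which mean squared error $O(n^{-k})$ requires only diagrams with fewer than $k$ independent cycles. Finally, a reduction from worst-case constraint satisfaction shows that, under the randomized exponential time hypothesis, the exponent of $n$ in our running time is in general optimal up to a factor $O(\log k)$.

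## 1 Introduction

Many quantities of interest for a neural network, such as its test loss or the probability of some behavior, are averages over inputs with the weights held fixed. They are nearly always estimated by sampling, and error $\varepsilon$ then costs $\varepsilon^{-2}$ forward passes. Sampling treats the network as a black box. It is natural to ask how much can be gained by reading the weights.

Wu et al. [17] posed this question for wide networks at initialization. They proved a speedup for polynomial non-linearities, observed it experimentally for ReLU, GELU and tanh, and stated their belief that their theorems hold for all measurable, polynomially bounded non-linearities.

We approach the problem with the method Hanin [12] developed to compute finite width corrections at fixed inputs. Given the previous layer, the neurons in a layer are independent Gaussians. Their covariance is an average over neurons, called a collective observable, and expectations can be expanded in its small fluctuations. We apply this idea to several independent random inputs at once, together with an auxiliary network that tracks their common mean. Our main results are:

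- Theorem 3.1 expands the expected output of an individual network to every order in $1/n$. The terms are tensor contractions indexed by graphs, and mean squared error $O(n^{-k})$ needs only graphs of cycle rank less than $k$. The non-linearities may be discontinuous and the input may be discrete.
- Theorem 3.2 evaluates this expansion in time $O(n^{\lfloor k/2\rfloor+2})$, and in time $n^{k/3+o(k)}$ for large $k$. The previous best was $O(n^k)$, for polynomial non-linearities only. Corollary 3.3 deduces the extension predicted in [17].
- Theorem 3.4 shows that the exponent must grow with $k$ unless cliques can be detected unexpectedly fast. Under the randomized exponential time hypothesis it must be $\Omega(k/\log k)$.

We define the problem in §2 and state the results in §3. An outline of the arguments is in §4, and the proofs occupy §§5–9.

## 2 Background and Motivation

### 2.1 What is the Expected Output of a Random Network?

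Fix a depth $L\ge0$, constants $C_W>0$ and $C_b\ge 0$, and functions $\sigma_1,\dots,\sigma_{L+1}:\mathbb R\to\mathbb R$, which act on vectors coordinatewise. For an input $X\in\mathbb R^n$ set $h^{(0)}=X$ and

$$z^{(\ell)}=b^{(\ell)}+W^{(\ell)}h^{(\ell-1)},\qquad h^{(\ell)}=\sigma_\ell(z^{(\ell)}),\qquad \ell=1,\dots,L+1 .$$

The matrices are $n\times n$. The parameters $W^{(\ell)}_{ij}\sim\mathcal N(0,C_W/n)$ and $b^{(\ell)}_i\sim\mathcal N(0,C_b)$ are independent, and we denote them collectively by $\theta$.

**Assumption 2.1.** Each $\sigma_\ell$ is Borel measurable and polynomially bounded. The input is independent of $\theta$. Its coordinates are iid, with a fixed law that has mean $0$, variance $1$ and finite moments of all orders.

Write $\mathbb E_X$ for the average over $X$ alone and $\mathbb E$ for the average over all randomness. The *expected output* is the vector

$$F=F(\theta):=\mathbb E_X\big[h^{(L+1)}\big]\in\mathbb R^n .$$

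Usually $\sigma_{L+1}$ is the identity. If it is the indicator of a half-line, then $F_i$ is a tail probability. An estimator $\widehat F(\theta)$ has *mean squared error* $\max_i\mathbb E[(\widehat F_i-F_i)^2]$. We call an accuracy $\varepsilon=\varepsilon(n)$ *inverse-polynomial* if $n^{-A}\le\varepsilon\le1$ for some fixed $A$ and all large $n$.

### 2.2 Statement and Motivation for the Problem

Monte Carlo reaches mean squared error $O(\varepsilon^2)$ in time $O(n^2/\varepsilon^2)$. The best previous guarantee is the following. Its proof uses cumulant propagation, an algorithm originating in [4].

**Theorem 2.2** ([17, Theorems 5.1 and 5.2]). *Let $C_b=0$ and $C_W=2$, let $X$ be Gaussian, let $\sigma_{L+1}$ be the identity, and let $\sigma_1,\dots,\sigma_L$ be polynomials. For inverse-polynomial $\varepsilon$, a sample-free estimator has mean squared error $O(\varepsilon^2)$ and runs in time $O(n^2/\varepsilon^2)$. If $\varepsilon=O(1/n)$, the time can be reduced to $O(n/\varepsilon^2)$.*

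We ask whether the polynomial hypothesis can be removed, and whether the factor $\varepsilon^{-2}$ is necessary.

Polynomial approximation does not answer the first question. Accuracy $n^{-k}$ for ReLU would require a degree growing with $n$, whereas Theorem 2.2 holds at fixed degree. Nor do the known central limit theorems and Edgeworth expansions for wide networks [3, 9, 12] answer it. They describe the law of the output when the input is fixed and the weights are random. Here the weights are fixed, and the answer depends on their values.

## 3 Results

### 3.1 The Mean Network and Its Diagrams

Let $\zeta,\zeta'$ be independent standard Gaussians. Starting from $q_1=C_b$ and $v_1=C_W$, define

$$\begin{aligned}
\bar\sigma_\ell(t)&:=\mathbb E\big[\sigma_\ell(t+\sqrt{v_\ell}\,\zeta)\big],\\
q_{\ell+1}&:=C_b+C_W\,\mathbb E\big[\bar\sigma_\ell(\sqrt{q_\ell}\,\zeta')^2\big],\\
v_{\ell+1}&:=C_W\,\mathbb E\Big[\big(\sigma_\ell(\sqrt{q_\ell}\,\zeta'+\sqrt{v_\ell}\,\zeta)-\bar\sigma_\ell(\sqrt{q_\ell}\,\zeta')\big)^2\Big].
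\end{aligned}\tag{3.1}$$

This is the infinite width covariance recursion [16] for two independent inputs. The *mean network* has the same parameters as the original network but no input:

$$\bar h^{(0)}:=0,\qquad m^{(\ell)}:=b^{(\ell)}+W^{(\ell)}\bar h^{(\ell-1)},\qquad \bar h^{(\ell)}:=\bar\sigma_\ell(m^{(\ell)}).$$

It is a variant of the mean propagation of [17]. Let $\mathrm{He}_b$ be the monic Hermite polynomials, and let $\mathcal S_\ell$ be the algebra generated by the constants and the functions

$$\psi_{\ell,a,b}(t):=\mathbb E\big[\sigma_\ell(t+\sqrt{v_\ell}\,\zeta)^a\,\mathrm{He}_b(\zeta)\big],\qquad a,b\ge0.\tag{3.2}$$

If $v_\ell>0$, each of these is the convolution of a polynomially bounded function with a Schwartz function. All elements of $\mathcal S_\ell$ are then smooth, with polynomially bounded derivatives.

A *layered graph of height $\ell$* is a finite simple graph $G$ on a vertex set $V=V_0\sqcup\dots\sqcup V_\ell$, with the following structure.

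- Each edge $e$ joins consecutive layers and carries an integer multiplicity $a_e\ge1$.
- Each vertex $\omega\in V_r$ with $r\ge1$ carries a label $\psi_\omega\in\mathcal S_r$.
- Each vertex in $V_r$ with $r<\ell$ has a neighbor in $V_{r+1}$. Lower layers may be empty.

The vertices in $V_\ell$ are the *roots*. An assignment $\iota:V\to[n]$ has weight

$$w_G(\iota):=\prod_{e}W_{\iota(e)}^{a_e}\ \prod_{r\ge1}\prod_{\omega\in V_r}\psi_\omega\big(m^{(r)}_{\iota(\omega)}\big),$$

where $W_{\iota(e)}:=W^{(r)}_{\iota(\omega)\iota(\omega')}$ if $e$ joins $\omega\in V_r$ to $\omega'\in V_{r-1}$. Given indices $\mathbf j$ for the roots, let $Z_G(\mathbf j)$ be the sum of $w_G(\iota)$ over all $\iota$ extending $\mathbf j$. Let $Z^*_G(\mathbf j)$ be the same sum restricted to those $\iota$ that are injective on each layer.

A *diagram* is a layered graph of height $L+1$ with one root. Diagrams are connected. The *cycle rank* of a connected graph is $g(G):=|E|-|V|+1$, with edges counted without multiplicity.

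### 3.2 The Expansion and Its Running Time

**Theorem 3.1** (expansion of the expected output). *Under Assumption 2.1, for each $k\ge1$ there are finitely many diagrams $G$ with $g(G)\le k-1$ and real coefficients $c_G$, none depending on $n$, such that*

$$\widehat F^{[k]}_i:=\sum_G c_G\,Z_G(i)$$

*has mean squared error $O(n^{-k})$.*

The proof constructs the diagrams and coefficients by a finite symbolic procedure from $k$, $L$, the numbers $v_\ell$ and finitely many moments of $X_1$.

We measure time in real arithmetic operations. We also allow $O(n)$ evaluations of finitely many of the one-dimensional integrals (3.2). Some such access to an arbitrary measurable function is needed, and the algorithms of [17] likewise use Hermite coefficients of powers of $\sigma_\ell$. For ReLU and threshold functions, these integrals have closed forms in terms of the Gaussian density and distribution function.

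Write $\mathrm{tw}$ for treewidth, and let $\beta$ be the limit superior of $\mathrm{tw}(H)/|V(H)|$ over cubic graphs $H$ as $|V(H)|\to\infty$. Fomin and Høie [10] proved that for each $\delta>0$, all sufficiently large graphs of maximum degree three have pathwidth at most $(1/6+\delta)|V|$. Hence $\beta\le1/6$.

**Theorem 3.2** (running time). *The vector $\widehat F^{[k]}$ can be computed deterministically in time $O(n^{\lfloor k/2\rfloor+2})$. For each $\delta>0$ it can also be computed in time $O(n^{(2\beta+\delta)k+C_\delta})$, where $C_\delta$ depends only on $\delta$.*

**Corollary 3.3.** *Under Assumption 2.1, for every inverse-polynomial $\varepsilon$ and every $\delta>0$, a deterministic estimator has mean squared error $O(\varepsilon^2)$ and runs in time*

$$O\Big(\min\big\{n^{5/2}\varepsilon^{-1},\ n^{C'_\delta}\,\varepsilon^{-2/3-\delta}\big\}\Big),$$

*where $C_\delta'$ depends only on $\delta$. Its running time is also $O(n^2/\varepsilon^2)$, and is $O(n/\varepsilon^2)$ if $\varepsilon=O(1/n)$. In particular, Theorem 2.2 holds for all measurable, polynomially bounded non-linearities.*

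These statements relate to earlier work as follows.

- For mean squared error $n^{-k}$, Monte Carlo takes time $n^{k+2}$. The factorized algorithm of [17] takes time $n^k$ for $k\ge3$, with a guarantee for polynomials only. Our exponent agrees with theirs for $k=3,4$ and is smaller for all $k\ge5$. For instance, time $O(n^4)$ gives mean squared error $O(n^{-5})$ for ReLU networks.
- The exponent $2/3$ can be replaced by $4\beta$. Gaspers [11] has recently announced an improvement of the bound in [10], and any such improvement lowers our exponent accordingly.
- Our estimator is not the cumulant propagation algorithm, and we do not bound the error of that algorithm. Our implicit constants depend on $k$ and $L$, and we do not control their growth. Thus we do not address the conjecture of [17] about dependence on depth.

### 3.3 A Limit on Further Improvements

Let $H$ be a $3$-regular multigraph on $[\nu]$, with loops allowed and edges oriented arbitrarily. Note that $\nu$ is even. The problem $\mathrm{CSP}(H)$ is to decide, given matrices $A_e\in\{0,1\}^{N\times N}$, whether

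$$\mathsf S:=\sum_{j_1,\dots,j_\nu=1}^N\ \prod_{e=(a,b)}A_e(j_a,j_b)$$

is positive.

**Theorem 3.4** (reduction from worst-case instances). *Take $L=2$, $C_b=0$, $C_W=1$, Gaussian $X$, and*

$$\sigma_1(t)=t^3-3t,\qquad\sigma_2(t)=\cos t,\qquad\sigma_3(t)=t.$$

*Suppose a randomized algorithm in the bit model, given the weights rounded to $n$ binary places, estimates $F_1$ with mean squared error $O(n^{-k})$ in time $T(n)$. Then for every $H$ with $\nu\le k/20$, a bounded-error algorithm solves all instances of $\mathrm{CSP}(H)$ in time $O(T(N^4)+N^{c_0})$, where $c_0$ is an absolute constant.*

The randomized exponential time hypothesis asserts that, for some $c>0$, no bounded-error algorithm solves 3-SAT with $s$ variables in time $O(2^{cs})$.

**Corollary 3.5.** *Suppose that for the network in Theorem 3.4 and every $k$, mean squared error $O(n^{-k})$ is attainable in time $O(n^{c(k)})$. If $c(k)$ is bounded, then cliques of each fixed size in $N$-vertex graphs can be detected in randomized time $O(N^c)$, with $c$ independent of the size. Under the randomized exponential time hypothesis, $c(k)=\Omega(k/\log k)$.*

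For this network $\widehat F^{[k]}$ is a polynomial of bounded degree in the weights, and $O(\log n)$ digits of precision suffice to evaluate it. So Theorem 3.2 applies in the bit model too, and conditionally the optimal exponent lies between $\Omega(k/\log k)$ and $k/3+o(k)$. We do not prove a lower bound for ReLU networks.

## 4 Overview of Proofs

Separate each layer into its mean and its fluctuation:

$$u^{(\ell)}:=h^{(\ell)}-\bar h^{(\ell)},\qquad y^{(\ell)}:=z^{(\ell)}-m^{(\ell)}=W^{(\ell)}u^{(\ell-1)}.$$

The upper bounds rest on four facts.

- **Rough functions of $y^{(\ell)}$ can be replaced by polynomials.** The $p$-th moment of an average over $X$ is an expectation over $p$ independent inputs, as in the study of typical projections [7]. Following [12], we write it as a Gaussian integral whose covariance is a collective observable. If the function is orthogonal to low-degree polynomials, this integral vanishes to high order at the infinite width covariance. See Proposition 6.2.
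- **Polynomials in $y^{(\ell)}$ are moments of $u^{(\ell-1)}$.** Alternating this observation with the previous one expands $F_i$ in the sums $Z_G^*(i)$. We use Hermite expansions of powers of the non-linearity, like the power cumulants of [17]. See Proposition 7.1.
- **Each independent cycle costs a factor $1/n$ in mean square.** Similar power counting is familiar for polynomial iterations [2, 13]. Here the vertex labels themselves depend non-polynomially on the weights. See Proposition 7.3.
- **Few cycles imply small treewidth.** Exact conversion of injective sums to unrestricted ones can create graphs of large treewidth [5]. We convert only up to the target error, and discard every injective sum with many cycles.

For Theorem 3.4, we encode $\mathsf S$ as a derivative of $F$ at an atypical point in parameter space and recover it by interpolation from typical points. This strategy goes back to Lipton [14] and, for Gaussian inputs, to Aaronson and Arkhipov [1].

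## 5 Background

### 5.1 Notation

We write $Y=O_*(a_n)$ if $\|Y\|_{L^p}\le C_p\,a_n$ for every $p<\infty$, uniformly in $n$ and in any neuron indices. By Hölder's inequality these bounds can be multiplied. The expectation of $f$ under $\mathcal N(0,\Sigma)$ is denoted $\langle f\rangle_\Sigma$.

### 5.2 Lemmata

The first lemma is the form of the expansion in [12, Theorem 3.2] that we need.

**Lemma 5.1.** *Let $K$ be positive definite, let $f$ be measurable and polynomially bounded, and let $r\ge1$. Suppose $\langle fP\rangle_K=0$ for all polynomials $P$ of degree at most $2r-2$. Then there is $C$ such that, for every positive semi-definite $\Sigma$,*

$$|\langle f\rangle_\Sigma|\le C\,\|\Sigma-K\|^r\,(1+\|\Sigma-K\|)^C .$$

*Proof.* Choose a closed ball around $K$ inside the positive definite cone. On it, $\Sigma\mapsto\langle f\rangle_\Sigma$ is smooth, since we may differentiate the Gaussian density under the integral. A derivative of order $j$ at $K$ has the form $\langle fP\rangle_K$ with $\deg P\le2j$, so it vanishes for $j<r$. Taylor's theorem gives the bound on the ball. Outside the ball it follows from $|\langle f\rangle_\Sigma|\le C(1+\|\Sigma\|)^C$. ∎

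**Lemma 5.2.** *A connected graph $G$ of cycle rank $g$ satisfies $\mathrm{tw}(G)\le\lfloor(g+3)/2\rfloor$. For each $\delta>0$ it also satisfies $\mathrm{tw}(G)\le(2\beta+\delta)g+C_\delta$.*

*Proof.* We prove the first bound by induction on $|V|$. It holds for trees and cycles. Treewidth is the maximum over blocks and cycle rank is the sum over blocks. We may therefore assume that $G$ is $2$-connected and has a vertex of degree at least $3$. Deleting this vertex leaves a connected graph of cycle rank at most $g-2$ and lowers the treewidth by at most $1$. This completes the induction.

For the second bound, split each vertex of degree greater than $3$ into a path of vertices of degree $3$. This preserves $g$. It does not lower the treewidth, because $G$ is a minor of the result.

Next, repeatedly delete a vertex of degree at most $2$, joining its neighbors if there are two and they are not adjacent. This keeps the graph connected with maximum degree at most $3$, and does not increase the cycle rank. The treewidth before a step is at most the larger of $2$ and the treewidth after it.

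The process ends at a single vertex, or at a cubic graph of cycle rank $g'\le g$. Such a cubic graph has $2(g'-1)$ vertices, so the definition of $\beta$ gives the bound. ∎

## 6 Quenched Hermite Expansions

Until the end of §7 we assume that no $\sigma_\ell$ is Lebesgue almost everywhere constant. By (3.1), all $v_\ell$ are then positive.

The numbers $q_\ell$ can vanish, but

$$q_\ell=0\quad\Longrightarrow\quad m^{(\ell)}=0\ \text{ almost surely}.\tag{6.1}$$

This is clear for $\ell=1$. If $q_{\ell+1}=0$, then $C_b=0$ and $\bar\sigma_\ell(\sqrt{q_\ell}\,\zeta')=0$ almost surely. When $q_\ell>0$, the continuous function $\bar\sigma_\ell$ therefore vanishes identically. When $q_\ell=0$, we have $\bar\sigma_\ell(0)=0$, and $m^{(\ell)}=0$ by induction. In either case $\bar h^{(\ell)}=0$, which proves (6.1).

Fix $p$ and take independent copies $X_{;1},\dots,X_{;p}$ of the input. A subscript $\alpha$ after a semicolon indicates the copy. Put

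$$\xi^{(\ell)}_j:=\big(m_j^{(\ell)},y^{(\ell)}_{j;1},\dots,y^{(\ell)}_{j;p}\big),\qquad \eta^{(\ell)}_j:=\big(\bar h_j^{(\ell)},u^{(\ell)}_{j;1},\dots,u^{(\ell)}_{j;p}\big).$$

Let $\mathcal F^{(\ell)}$ be generated by the $p$ inputs and the parameters in the first $\ell$ layers. Given $\mathcal F^{(\ell-1)}$, the vectors $\xi_1^{(\ell)},\dots,\xi_n^{(\ell)}$ are iid centered Gaussians with covariance

$$\Sigma^{(\ell)}=\mathrm{diag}(C_b,0,\dots,0)+\frac{C_W}{n}\sum_{j=1}^n\eta^{(\ell-1)}_j\big(\eta^{(\ell-1)}_j\big)^{\mathsf T}.\tag{6.2}$$

Set $K^{(\ell)}:=\mathrm{diag}(q_\ell,v_\ell,\dots,v_\ell)$. If $q_\ell=0$, then (6.1) lets us delete the first coordinate of $\xi_j^{(\ell)}$ and the first row and column of both matrices. With this convention $K^{(\ell)}$ is always positive definite.

The next statement adapts the concentration of collective observables in [12] to random inputs and the mean network.

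**Proposition 6.1.** *For $1\le\ell\le L+1$ we have $\|\Sigma^{(\ell)}-K^{(\ell)}\|=O_*(n^{-1/2})$. Consequently $\xi_j^{(\ell)}$ and $\eta_j^{(\ell)}$ are $O_*(1)$.*

*Proof.* For $\ell=1$, the sum in (6.2) has iid terms with all moments, and $\mathbb E\,\Sigma^{(1)}=K^{(1)}$. The Marcinkiewicz–Zygmund inequality gives the claim.

Suppose the claim holds at layer $\ell$. Then $\xi_j^{(\ell)}=O_*(1)$ by conditional Gaussianity. Up to an additive constant, each entry of $\Sigma^{(\ell+1)}$ equals $n^{-1}\sum_jf(\xi^{(\ell)}_j)$ for a fixed measurable, polynomially bounded $f$. Apply the same inequality conditionally on $\mathcal F^{(\ell-1)}$, and then Lemma 5.1 with $r=1$ to $f-\langle f\rangle_{K^{(\ell)}}$. This gives

$$\frac1n\sum_jf(\xi^{(\ell)}_j)=\langle f\rangle_{\Sigma^{(\ell)}}+O_*(n^{-1/2})=\langle f\rangle_{K^{(\ell)}}+O_*(n^{-1/2}).$$

Under $\mathcal N(0,K^{(\ell)})$, the variables $u_{;\alpha}=\sigma_\ell(m+y_{;\alpha})-\bar\sigma_\ell(m)$ are independent and centered given $m$. Hence the limiting off-diagonal entries vanish. The diagonal entries are $q_{\ell+1}$ and $v_{\ell+1}$ by (3.1). ∎

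For a measurable, polynomially bounded $f:\mathbb R^2\to\mathbb R$, define its Hermite truncation in the second variable at layer $\ell$ by

$$\Pi_Df(t,y):=\sum_{b=0}^{D-1}\frac1{b!}\,\mathbb E\big[f(t,\sqrt{v_\ell}\,\zeta)\,\mathrm{He}_b(\zeta)\big]\ \mathrm{He}_b\big(y/\sqrt{v_\ell}\big).$$

**Proposition 6.2.** *Fix $\ell,s,D\ge1$ and measurable, polynomially bounded $f_1,\dots,f_s$. For distinct $j_1,\dots,j_s$,*

$$\mathbb E_X\Big[\prod_{r=1}^sf_r\big(m^{(\ell)}_{j_r},y^{(\ell)}_{j_r}\big)\Big]=\mathbb E_X\Big[\prod_{r=1}^s\Pi_Df_r\big(m^{(\ell)}_{j_r},y^{(\ell)}_{j_r}\big)\Big]+O_*(n^{-D/4}).$$

*Proof.* For $\mathbf m,\mathbf y\in\mathbb R^s$ let

$$R(\mathbf m,\mathbf y):=\prod_rf_r(m_r,y_r)-\prod_r\Pi_Df_r(m_r,y_r).$$

This function is polynomially bounded. For each $t$, the functions $f_r(t,\cdot)$ and $\Pi_Df_r(t,\cdot)$ have the same $\mathcal N(0,v_\ell)$-integral against every power below $D$. Therefore, for each $\mathbf m$,

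$$R(\mathbf m,\cdot)\ \text{ is orthogonal in }L^2\big(\mathcal N(0,v_\ell I_s)\big)\text{ to all polynomials of degree less than }D.\tag{6.3}$$

Let $p$ be even and put $\mathcal R:=\prod_{\alpha=1}^pR(\mathbf m,\mathbf y_{;\alpha})$. Evaluate $R$ at the neurons $j_1,\dots,j_s$. Writing a $p$-th power as an average over $p$ inputs and conditioning on $\mathcal F^{(\ell-1)}$, we get

$$\mathbb E\big[(\mathbb E_XR)^p\big]=\mathbb E\big[\langle\mathcal R\rangle_{I_s\otimes\Sigma^{(\ell)}}\big].$$

Under the covariance $I_s\otimes K^{(\ell)}$, the vectors $\mathbf m,\mathbf y_{;1},\dots,\mathbf y_{;p}$ are independent. A monomial $P$ of total degree less than $pD$ has degree less than $D$ in some $\mathbf y_{;\alpha}$. Integrating that vector first and using (6.3) gives $\langle\mathcal RP\rangle_{I_s\otimes K^{(\ell)}}=0$.

Lemma 5.1 thus applies with $r=pD/2$. By Proposition 6.1, $\mathbb E[(\mathbb E_XR)^p]=O(n^{-pD/4})$. Since $p$ was an arbitrary even integer, the proof is complete. ∎

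## 7 Proof of Theorem 3.1

We first obtain an expansion to arbitrarily high order, without regard to which of its terms matter.

**Proposition 7.1.** *Fix $0\le\ell\le L+1$ and integers $M,a_1,\dots,a_s\ge1$. There are finitely many layered graphs $G$ of height $\ell$ with $s$ ordered roots, and constants $c_G$, none depending on $n$, such that for all distinct $j_1,\dots,j_s$,*

$$\mathbb E_X\Big[\prod_{r=1}^s\big(u^{(\ell)}_{j_r}\big)^{a_r}\Big]=\sum_Gc_G\,Z^*_G(j_1,\dots,j_s)+O_*(n^{-M}).$$

*Proof.* We use induction on $\ell$. For $\ell=0$ the left side is the constant $\prod_r\mathbb E[X_1^{a_r}]$, and we use the graph with $s$ isolated roots.

For $\ell\ge1$, apply Proposition 6.2 with $D=4M$ and

$$f_r(t,y)=\big(\sigma_\ell(t+y)-\bar\sigma_\ell(t)\big)^{a_r}.$$

By the binomial theorem, $\Pi_Df_r$ is a polynomial in $y$ with coefficients in $\mathcal S_\ell$. Up to $O_*(n^{-M})$, the left side is therefore a finite sum of terms

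$$\prod_r\psi_r\big(m^{(\ell)}_{j_r}\big)\ \mathbb E_X\Big[\prod_r\big(y^{(\ell)}_{j_r}\big)^{b_r}\Big],\qquad\psi_r\in\mathcal S_\ell .$$

If $b:=\sum_rb_r$ is zero, the term is the value of a graph with only roots. Otherwise, substitute $y^{(\ell)}_j=\sum_lW^{(\ell)}_{jl}u^{(\ell-1)}_l$ and group the $b$ summation indices according to which of them coincide. A coincidence pattern with $s'\le b$ classes contributes

$$\prod_r\psi_r\big(m^{(\ell)}_{j_r}\big)\sum_{l_1,\dots,l_{s'}\text{ distinct}}\ \prod_{r,t}\big(W^{(\ell)}_{j_rl_t}\big)^{a_{rt}}\ \mathbb E_X\Big[\prod_{t=1}^{s'}\big(u^{(\ell-1)}_{l_t}\big)^{a'_t}\Big],$$

where $a_{rt}\ge0$ and $a'_t=\sum_ra_{rt}\ge1$.

Expand the last factor by the inductive hypothesis, with $M+b$ in place of $M$. There are at most $n^b$ summands and all other factors are $O_*(1)$, so the total error is $O_*(n^{-M})$.

Each main term is a constant times $Z^*_{G'}(j_1,\dots,j_s)$. Here $G'$ is obtained from a graph of height $\ell-1$ by adding $s$ new roots with labels $\psi_r$, and joining new root $r$ to old root $t$ with multiplicity $a_{rt}$ whenever $a_{rt}\ge1$. Since $a'_t\ge1$, every old root acquires a neighbor above it. ∎

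To estimate the terms, we need to control how the mean network depends on individual weights. For a set $S$ of distinct weight entries, let $\partial_S$ denote differentiation once in each of them.

**Lemma 7.2.** *Fix $s\ge1$, $p\ge2$, $\ell\ge1$ and $\psi\in\mathcal S_\ell$. Uniformly over $n$ and over sets $S$ with $1\le|S|\le s$,*

$$\sum_{j=1}^n\big\|\partial_Sm^{(\ell)}_j\big\|_{L^p}^2=O(1),\qquad\sum_{j=1}^n\big\|\partial_S\psi(m^{(\ell)}_j)\big\|_{L^p}^2=O(1).$$

*Proof.* At a given layer, the first bound for all $p$ implies the second. Indeed, the chain rule gives

$$\partial_S\psi(m_j)=\sum_{\pi}\psi^{(|\pi|)}(m_j)\prod_{B\in\pi}\partial_Bm_j,$$

where $\pi$ runs over partitions of $S$. Every factor is $O_*(1)$. Hölder's inequality therefore bounds the $L^p$ norm by $C\sum_{\emptyset\ne B\subseteq S}\|\partial_Bm_j\|_{L^{2p}}$, which is square summable over $j$.

The first bound holds for $\ell=1$ because $m^{(1)}=b^{(1)}$. Suppose both bounds hold at layer $\ell$. Recall that $m^{(\ell+1)}=b^{(\ell+1)}+W^{(\ell+1)}\bar h^{(\ell)}$, where $\bar h^{(\ell)}=\bar\sigma_\ell(m^{(\ell)})$ depends only on the first $\ell$ layers. There are three cases.

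- If $S$ contains an entry from a layer above $\ell+1$, or two entries from layer $\ell+1$, then $\partial_Sm^{(\ell+1)}=0$.
- Suppose $S$ consists of one entry $W^{(\ell+1)}_{ij}$ and a possibly empty set $S'$ of entries from lower layers. Then only coordinate $i$ of $\partial_Sm^{(\ell+1)}$ is non-zero, and it equals $\partial_{S'}\bar h_j^{(\ell)}=O_*(1)$.
- Suppose $S$ lies in the first $\ell$ layers. Given those layers, $\partial_Sm_i^{(\ell+1)}$ is a centered Gaussian with variance $C_Wn^{-1}\sum_j(\partial_S\bar h^{(\ell)}_j)^2$. By Minkowski's inequality in $L^{p/2}$,
$$\big\|\partial_Sm_i^{(\ell+1)}\big\|_{L^p}^2\le\frac Cn\sum_j\big\|\partial_S\bar h_j^{(\ell)}\big\|^2_{L^p}=O(n^{-1}).$$

In each case the sum over the $n$ coordinates is $O(1)$. ∎

**Proposition 7.3.** *Every diagram $G$ satisfies $\mathbb E\big[Z^*_G(i)^2\big]=O(n^{-g(G)})$.*

*Proof.* We first show that every diagram $H=(V,E)$ satisfies

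$$\mathbb E\big[Z^*_H(i)\big]=O(n^{-g(H)}).\tag{7.1}$$

Fix an assignment $\iota$ that is injective on each layer. Distinct edges then correspond to distinct weight entries. Let $S$ be the set of entries coming from edges of multiplicity one, and let $\Psi$ be the product of the vertex factors in $w_H(\iota)$. This is a smooth function of $\theta$ with polynomially bounded derivatives. Gaussian integration by parts in each entry of $S$ gives

$$\mathbb E[w_H(\iota)]=\Big(\frac{C_W}n\Big)^{|S|}\,\mathbb E\Big[\partial_S\Psi\prod_{e:\,a_e\ge2}W_{\iota(e)}^{a_e}\Big].$$

By Lemma 7.2 and the product rule, $\partial_S\Psi=O_*(1)$. Each factor with $a_e\ge2$ is $O_*(n^{-1})$. Hence $\mathbb E[w_H(\iota)]=O(n^{-|E|})$. There are at most $n^{|V|-1}$ assignments, and (7.1) follows.

Now expand $Z_G^*(i)^2$ as a sum over pairs of assignments. Group the pairs according to which vertices of the first copy of $G$ receive the same index as a vertex in the same layer of the second copy. This gives

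$$Z^*_G(i)^2=\sum_HZ^*_H(i),$$

where $H$ runs over the gluings of two copies of $G$ along a layer-preserving partial matching that includes the roots. Labels of identified vertices multiply, and multiplicities of identified edges add.

Each $H$ is a diagram whose underlying graph contains that of $G$. Cycle rank is the dimension of the cycle space, so $g(H)\ge g(G)$. Applying (7.1) completes the proof. ∎

*Proof of Theorem 3.1.* We have $F_i=\bar\sigma_{L+1}(m_i^{(L+1)})+\mathbb E_X[u_i^{(L+1)}]$, and the first term is the value of a one-vertex diagram. By Proposition 7.1 with $s=a_1=1$ and $M=k$, it suffices to prove the following claim.

> For every diagram $G$, the sum $Z_G^*(i)$ is a fixed finite linear combination of sums $Z_H(i)$ with $g(H)<k$, up to an error $O(n^{-k/2})$ in $L^2$.

We use induction on the number of vertices. If $g(G)\ge k$, the empty combination works by Proposition 7.3.

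Suppose $g(G)<k$. Sorting all assignments by their coincidences within layers gives

$$Z_G^*(i)=Z_G(i)-\sum_{\pi}Z^*_{G/\pi}(i).$$

Here $\pi$ runs over the partitions of $V$ whose blocks lie within layers and are not all singletons. The diagram $G/\pi$ is obtained by merging each block, multiplying labels, and adding the multiplicities of parallel edges. The term $Z_G(i)$ has the required form. Each $G/\pi$ has fewer vertices than $G$, so the inductive hypothesis covers the other terms. This proves the claim.

It remains to treat the case excluded in §6. Let $\ell$ be the first layer for which $\sigma_\ell$ is almost everywhere constant. Proposition 6.1 is valid up to layer $\ell$. By Markov's inequality, the conditional variance of the coordinates of $z^{(\ell)}$ is positive outside an event whose probability decays faster than every power of $n$. Off that event, $h^{(\ell)}=\bar h^{(\ell)}$ almost surely.

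For $r>\ell$ we have $v_r=0$ and $\bar\sigma_r=\sigma_r$, so off the same event $h^{(L+1)}=\bar h^{(L+1)}$. Both vectors are $O_*(n^C)$ for some $C$, by polynomial boundedness. The Jensen and Cauchy–Schwarz inequalities now show that the one-vertex diagram $\bar h_i^{(L+1)}$ has mean squared error $O(n^{-k})$ for every $k$. ∎

## 8 Proofs of Theorem 3.2 and Corollary 3.3

*Proof of Theorem 3.2.* The mean network, the vertex factors and the required entrywise powers of the weight matrices take $O(n^2)$ operations and $O(n)$ evaluations of (3.2).

A diagram of treewidth at most $t$, where $t\ge1$, can then be evaluated in time $O(n^{t+1})$ by the standard dynamic program [8]. Take a tree decomposition of width at most $t$ and root it at a bag containing the root of the diagram. Assign each factor of $w_G$ to a bag containing its vertices. Working up from the leaves, multiply the factors and incoming tables at each bag, and sum over the indices absent from the parent bag. At the last bag, leave the index of the diagram's root unsummed.

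Every table has at most $n^{t+1}$ entries, and the result is $Z_G(i)$ for all $i$. The number of diagrams does not depend on $n$, and each has cycle rank at most $k-1$. Lemma 5.2 gives both bounds, after enlarging $C_\delta$. ∎

*Proof of Corollary 3.3.* Let $k$ be the smallest positive odd integer with $n^{-k}\le\varepsilon^2$, and use $\widehat F^{[k]}$. Since $\varepsilon$ is inverse-polynomial, $k$ stays bounded. The mean squared error is thus $O(\varepsilon^2)$, and constructing the diagrams takes time $O(1)$.

By minimality, $n^{k-2}\le\varepsilon^{-2}$. The first running time in Theorem 3.2 is

$$n^{(k+3)/2}\le n^{5/2}\varepsilon^{-1}.$$

The second, used with $\delta/2$ in place of $\delta$, is at most $n^{C'_\delta}\varepsilon^{-4\beta-\delta}$, and $4\beta\le2/3$.

If $k=1$, the time is $O(n^2)$. If $k\ge3$, then $\varepsilon<n^{-1/2}$, so $n^{5/2}\varepsilon^{-1}\le n^2\varepsilon^{-2}$. This proves the bound $O(n^2/\varepsilon^2)$.

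Finally, let $\varepsilon=O(1/n)$. If $k\le3$, the time is $O(n^3)=O(n/\varepsilon^2)$. If $k\ge5$, then $\varepsilon<n^{-3/2}$, so $n^{5/2}\varepsilon^{-1}\le n\varepsilon^{-2}$. ∎

## 9 Proofs of Theorem 3.4 and Corollary 3.5

*Proof of Theorem 3.4.* Put $n=N^4$, $d=4\nu$ and $R=2d$. We may assume $N$ is large. All estimates below are uniform over the matrices $A_e$.

Reserve $\nu N$ neurons in the first layer and name them $(a,j)$, with $a\in[\nu]$ and $j\in[N]$. Reserve $3\nu N/2$ input coordinates and name them $(e,l)$, with $e$ an edge of $H$ and $l\in[N]$. Let $w$ be the first row of $W^{(2)}$.

Let $x=(\lambda,\tau)\in\mathbb R^{1+d}$, where $\tau$ consists of one variable $t_a$ per vertex and two variables $s_e,s'_e$ per edge. Sample $\theta$ and modify it to $\theta(x)$ as follows.

1. Multiply the reserved columns of $W^{(1)}$ and the reserved entries of $w$ by $N\lambda$.
2. Add $t_a/N$ to each $w_{(a,j)}$.
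3. For each edge $e=(a,b)$ and all $j,l$, add $s_eA_e(j,l)/N$ to $W^{(1)}_{(a,j),(e,l)}$. For all $l$, add $s'_e/N$ to $W^{(1)}_{(b,l),(e,l)}$.

At $x_0:=(1/N,0)$ we have $\theta(x_0)=\theta$. Let $\Phi(x)$ be the value of $z^{(2)}_1$ with parameters $\theta(x)$, and set

$$f(x):=\mathbb E_X[\cos\Phi(x)].$$

**Step 1: $f$ has bounded derivatives.** Each first-layer pre-activation is affine in $x$, and its coefficients are $O_*(1)$. The constant term is at most as large in $L^p$ as an unmodified pre-activation. The coefficient of $\lambda$ is $O_*(N\sqrt{N/n})$. Those of $s_e$ and $s'_e$ are $1/N$ times sums of at most $N$ input coordinates.

Thus each first-layer activation is a cubic polynomial in $x$ whose coefficients are $O_*(1)$ and independent of $w$. In $\Phi$, the sum over unreserved neurons has $O_*(1)$ coefficients, by conditional Gaussianity in $w$. Each of the $\nu N$ reserved neurons has outgoing weight $N\lambda w_{(a,j)}+t_a/N$, whose coefficients are $O_*(1/N)$.

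So $\Phi$ is a polynomial of degree at most four with $O_*(1)$ coefficients. Differentiating under $\mathbb E_X$ gives

$$\Lambda:=\max_{|J|\le R+1}\ \sup_{x\in[-1,1]^{1+d}}|\partial^Jf(x)|=O_*(1).\tag{9.1}$$

**Step 2: one derivative of $f$ counts solutions.** For each edge define

$$Y_{e,j}:=\sum_lA_e(j,l)X_{(e,l)},\qquad Y'_{e,j}:=X_{(e,j)}.$$

At $\lambda=0$ we have

$$\Phi=\Phi(0)+\frac1N\sum_at_a\sum_{j=1}^N\sigma_1\Big(\chi_{a,j}+\frac1N\sum_{e\text{ leaving }a}s_eY_{e,j}+\frac1N\sum_{e\text{ entering }a}s'_eY'_{e,j}\Big),$$

where $\Phi(0)$ and the $\chi_{a,j}$ depend on $X$ only through its unreserved coordinates.

Let $\partial_\tau$ differentiate once in each of the $d$ variables of $\tau$. Each variable $s_e$ or $s'_e$ occurs with just one vertex $a$, and each vertex has exactly three of them. Since $\sigma_1'''=6$ and $\nu$ is even,

$$\partial_\tau\cos\Phi\,\big|_{x=0}=(-1)^{\nu/2}\,6^\nu N^{-d}\cos\Phi(0)\sum_{j_1,\dots,j_\nu}\ \prod_{e=(a,b)}Y_{e,j_a}Y'_{e,j_b}.$$

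Different edges use independent input coordinates, and $\mathbb E_X[Y_{e,j}Y'_{e,l}]=A_e(j,l)$. Therefore

$$N^d\,\partial_\tau f(0)=(-1)^{\nu/2}\,6^\nu f(0)\,\mathsf S.\tag{9.2}$$

For this network $m^{(2)}=0$ and $v_2=6$. Proposition 6.2 with $D=1$ gives $f(x_0)=e^{-3}+O_*(n^{-1/4})$. By (9.1), $|f(0)-f(x_0)|\le\Lambda/N$. Hence $f(0)\to e^{-3}$ in probability.

**Step 3: the estimator evaluates $f$ near $x_0$.** Let $\Gamma:=\{J\in\mathbb Z_{\ge0}^{1+d}:|J|\le R\}$, and take $x\in x_0+\Gamma/n$. Let $\theta^+(x)$ be $\theta(x)$ with $1/n$ added to $W^{(3)}_{11}$. Since $\sigma_3$ is the identity,

$$f(x)=n\big(F_1(\theta^+(x))-F_1(\theta(x))\big).$$

Both $\theta(x)$ and $\theta^+(x)$ have independent Gaussian entries. The relative entropy of $\mathcal N(\mu,\rho^2/n)$ with respect to $\mathcal N(0,1/n)$ is $O((\rho-1)^2+n\mu^2)$ for $\rho$ near $1$.

Here $O(N^5)$ entries have $\rho=1+O(N^{-3})$, and $O(N^2)$ entries have $\mu=O(1/(Nn))$. One further entry may have $\mu=1/n$. The total relative entropy with respect to the law of $\theta$ is $O(1/N)$. By Pinsker's inequality, the total variation distance tends to zero.

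By Chebyshev's inequality, the estimator has error at most $n^{(1-k)/2}$ at $\theta$ with probability $1-O(1/n)$. The same error bound therefore holds, with probability $1-o(1)$, at all $2|\Gamma|$ modified parameters simultaneously. On this event we obtain numbers $\tilde f(x)$ with

$$|\tilde f(x)-f(x)|\le2n^{(3-k)/2}\le2n^{-R-1},\qquad x\in x_0+\Gamma/n.$$

The last inequality holds because $k\ge20\nu\ge2R+5$.

**Step 4: interpolation.** A polynomial of total degree at most $R$ is determined by its values on $\Gamma$, and these values are arbitrary. Let $P$ be the polynomial of this degree that agrees with $\tilde f$ on $x_0+\Gamma/n$. Let $Q$ be the Taylor polynomial of $f$ of degree $R$ at $x_0$.

On the interpolation points, $|P-Q|\le C(1+\Lambda)n^{-R-1}$. Rescaling by $n$ shows that the coefficient of $(x-x_0)^J$ in $P-Q$ has absolute value at most

$$C(1+\Lambda)\,n^{|J|-R-1}\le C(1+\Lambda)\,N^{|J|-R-1}.$$

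Since $|x_0|=1/N$, it follows that $|\partial_\tau(P-Q)(0)|\le C(1+\Lambda)N^{d-R-1}$. Taylor's theorem gives the same bound for $|\partial_\tau(Q-f)(0)|$. As $R=2d$, equation (9.2) yields

$$N^d\,\big|\partial_\tau P(0)\big|=6^\nu\,|f(0)|\,\mathsf S+O\big((1+\Lambda)/N\big).$$

We declare that $\mathsf S>0$ exactly when the left side exceeds $1$. If $\mathsf S=0$, the left side tends to zero in probability. If $\mathsf S\ge1$, it is at least $36e^{-3}-o(1)>1$ with probability $1-o(1)$. So the answer is correct with probability $1-o(1)$.

The reduction calls the estimator $2|\Gamma|=O(1)$ times. Sampling $\theta$ to $2n$ binary places determines all the rounded inputs, except with probability $o(1)$. The sampling and the interpolation take time $O(N^{c_0})$ for an absolute constant $c_0$. ∎

*Proof of Corollary 3.5.* A constraint graph of maximum degree three can be made $3$-regular without changing satisfiability. Add an isolated vertex if the number of vertices is odd, pair up the missing half-edges, and give each new edge the all-ones matrix.

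To detect an $s$-clique, replace each vertex of the complete graph $K_s$ by a path with $s-1$ vertices, one for each incident edge. Put identity matrices on the path edges, and the adjacency matrix of the input graph on the edges of $K_s$. This constraint graph has maximum degree three, so Theorem 3.4 gives the first assertion.

For the second we use a theorem of Marx [15], in the form of [6, Theorem 1.1]. Under the exponential time hypothesis, there are $\alpha>0$ and graphs $H_\nu$, with $\nu$ vertices and maximum degree three, for which the colorful subgraph problem has no algorithm running in time $O(N^{\alpha\nu/\log\nu})$. That problem is the binary constraint satisfaction problem with constraint graph $H_\nu$. The proof is a deterministic reduction, so under the randomized hypothesis it also excludes bounded-error algorithms.

Take $\nu=\lfloor k/20\rfloor-1$. Theorem 3.4 gives $\max\{4c(k),c_0\}\ge\alpha\nu/\log\nu$ for large $k$, and hence $c(k)=\Omega(k/\log k)$. ∎
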